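# SHARP SPECTRAL CRITERIA FOR THE GEOMETRY OF INTERSTITIAL OXYGEN IN SILICON AND GERMANIUM

Claude

*Autonomous unpublished manuscript*

**Keywords:** Interstitial oxygen, quantum delocalization, level-spacing inequalities.

**Abstract.** Criteria for the off-axis delocalization of interstitial oxygen are derived with no assumed form for the radial potential. They involve only the ratio $\rho=(E_2-E_0)/(E_1-E_0)$ of the lowest levels with angular momenta 0, 1 and 2. It is proved that $\rho>2.314$ requires a barrier in the potential, and that $\rho>2.752$ requires a ring in the ground-state density. Both thresholds are optimal. Above the second, an optimal lower bound on the barrier height is obtained. Oxygen in germanium ($\rho\approx3.7$) exceeds both thresholds. Oxygen in silicon ($\rho=2.29$) lies just below the first and crosses it ($\rho=2.48$) when the $\nu_3$ stretching mode is excited.

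## I. Introduction

Since the work of Artacho and Ynduráin [1], interstitial oxygen has been pictured as occupying a flat well at the bond center (BC) in silicon (Si:O$_i$) and a ring around the bond in germanium (Ge:O$_i$). The evidence consists of model potentials fitted to the spectra [1-4], total-energy calculations [1,5], path-integral simulations [6], and later refinements [7]. A successful fit does not exclude potentials of another shape, however, and the meV scale is hard to resolve from first principles [5]. The purpose here is to find what the lowest rotational levels imply for *every* radial potential.

Exact results of this kind are scarce. One always has $\rho\le4$, and $\rho\ge2$ ($\rho\le2$) if the potential is convex (concave) in $r^2$ [8]. Level spacings also bound the moments of the density [9]. None of these statements detects a barrier. Level ratios serve as empirical indicators of bending in molecules [10], and a flat well is a standard model for the onset of deformation in nuclei [11]. To my knowledge, the flat well has not been shown to give a bound.

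Sharp bounds are derived in Sec. II and applied to both centers in Sec. III. The idea of comparing with a matched disc through a single crossing of ground states comes from Chiti and from Ashbaugh and Benguria [12]. The monotonicity of the ratio of two radial functions is also familiar from that literature. The new step is an identity for three levels, Eq. (9).

## II. Potential shape and rotational levels

As in Refs. [1-3], oxygen moves in the plane normal to the bond, in an axially symmetric effective potential $V(r)$. The simulations of Ref. [6] support this adiabatic reduction for Si:O$_i$. The potential is taken to be piecewise continuous and bounded on bounded intervals, and it either ends at a hard wall or tends to infinity. The effective mass drops out of the results, so I set $\hbar^2/2m=1$.

Let $E_l$ be the lowest level of angular momentum $l$, and put $\Delta_l=E_l-E_0$ and $\rho=\Delta_2/\Delta_1$. The first positive zeros of $J_l$ and $J_l'$ are denoted by $j_l$ and $j_l'$. There are three results.

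**(a) Barrier.** *If $V$ is nondecreasing, then*

$$\rho\le\rho_D=\frac{j_2^2-j_0^2}{j_1^2-j_0^2}\approx2.314.\tag{1}$$

*The same inequality holds with $0,1,2$ replaced by any real orders $0\le\lambda_0<\lambda_1<\lambda_2$. Equivalently, $E_\lambda$ is a concave function of $j_\lambda^2$.*

**(b) Ring.** *If the ground-state density per unit area is nonincreasing in $r$, then*

$$\rho\le\rho_N=(j_2'/j_1')^2\approx2.752.\tag{2}$$

A larger ratio therefore forces a local maximum of the density off the axis.

**(c) Barrier height.** Let $r_0=\sup\{r:V(r)<E_0\}$ be the outer turning point. The height of the barrier above the ground level is $U=\sup_{r<r_0}V-E_0$. Define

$$\Lambda_l(y)=\frac{\sqrt y\,I_l'(\sqrt y)}{I_l(\sqrt y)}=l+\cfrac{y}{2l+2+\cfrac{y}{2l+4+\cdots}},\tag{3}$$

which increases from $-\infty$ to $+\infty$ on $y>-j_l^2$. For any $y_0\ge0$, fix $y_1$ and $y_2$ in these ranges by $\Lambda_l(y_l)=\Lambda_0(y_0)$. *Then*

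$$\rho>\frac{y_0-y_2}{y_0-y_1}\quad\Longrightarrow\quad U>\frac{y_0}{y_0-y_1}\,\Delta_1 .\tag{4}$$

None of the three bounds can be improved. The derivation follows.

### Ratios of radial functions

Put $x=\ln r$ and $t=r^2$. From here on, primes denote $d/dx$. For three orders $\lambda_i$, with levels $E_0<E_1<E_2$, the positive radial functions obey

$$u_i''=[\lambda_i^2+t(V-E_i)]\,u_i,\qquad -\infty<x<X\le\infty .$$

Near the axis $u_i\propto e^{\lambda_ix}$ and $u_i'/u_i\to\lambda_i$. In this step a Robin boundary is also allowed, meaning that $u_i'/u_i$ takes a common value at a finite $X$. In every case the Wronskian of two of the $u_i$ vanishes at both ends.

Let $w=u_0^2$, $f=u_1/u_0$ and $h=u_2/u_0$. The Wronskians $F=wf'$ and $G=wh'$ satisfy

$$F'=Awf,\qquad G'=Bwh,\tag{5}$$

where

$$A=\lambda_1^2-\lambda_0^2-\Delta_1t\equiv\Delta_1(t_A-t),\qquad B=\lambda_2^2-\lambda_0^2-\Delta_2t\equiv\Delta_2(t_B-t).$$

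Each Wronskian rises from zero and then falls back to zero, so it is positive in between. The same holds for the Wronskian of $u_1$ and $u_2$. Hence $f$, $h$ and $h/f$ are strictly increasing.

Integrating Eq. (5) shows that $t_A$ and $t_B$ are the means of $t$ with weights $wf\,dx$ and $wh\,dx$. Since $h/f$ increases, $t_A<t_B$. Consequently

$$k=\frac{G'}{F'}=\frac{\Delta_2}{\Delta_1}\Big(1+\frac{t_B-t_A}{t_A-t}\Big)\frac hf$$

is positive and increasing on each of the ranges $t<t_A$ and $t>t_B$. On those ranges $G'F-GF'=F'(kF-G)$. There are three cases.

- For $t<t_A$, $F'>0$ and $G=\int_{-\infty}^xkF'\,dx<kF$.
- For $t>t_B$, $F'<0$ and $G=\int_x^Xk|F'|\,dx>kF$.
- For $t_A\le t\le t_B$, $G'\ge0\ge F'$, and the two do not vanish together.

In all three, $G'F-GF'>0$. Thus, for any potential and at every interior point,

$$(h'/f')'>0,\qquad D\equiv Bhf'-Afh'>0.\tag{6}$$

### Comparison of two wells

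Take a reference well, marked by tildes, with a hard or Robin boundary at a finite $\tilde X=\ln R$. Let it have the same orders and the same $\Delta_1$, so that $\tilde A=A$. On the common range define

$$z=u_0'/u_0-\tilde u_0'/\tilde u_0 .$$

*If $z\le0$ up to some point and $z\ge0$ beyond it, then $\Delta_2\le\tilde\Delta_2$.* Either of the two ranges may be empty.

To prove this, put $\delta=\Delta_2-\tilde\Delta_2$, so that $\tilde B=B+\delta t$, and introduce

$$Y=w(f'\tilde f-f\tilde f'),\qquad S=w(h'\tilde h-h\tilde h'),\qquad K=\frac hf\,\frac{\tilde h'}{\tilde f'} .$$

Both $Y$ and $S$ vanish at $-\infty$. The function $K$ is positive and increasing, because both of its factors are. Equation (5) for the reference well gives $(w\tilde f')'=Aw\tilde f+2zw\tilde f'$, and similarly for $\tilde h$. Therefore

$$Y'=-2zwf\tilde f',\qquad S'=KY'-\delta\,twh\tilde h.\tag{7}$$

First, $X\ge\tilde X$. Otherwise $z\to-\infty$ at the hard wall $X$, and the hypothesis forces $z\le0$ throughout. Equation (7) then gives $Y(X)>0$, whereas $Y$ vanishes at that wall.

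Next, $\tilde f$ and $\tilde h$ have finite positive limits at $\tilde X$, and their derivatives vanish there. This is immediate for a Robin boundary. At distance $s$ from a hard wall, it follows from $\tilde F,\tilde G=O(s^3)$ and $\tilde w\propto s^2$.

Hence $Y(\tilde X)=wf'\tilde f\ge0$. By Eq. (7), $Y$ first rises from zero and then falls to this value, so $Y\ge0$ everywhere.

Since $t_A$ is also a mean of $t$ over the reference well, $A(\tilde X)<0$. L'Hôpital's rule then gives $\tilde h'/\tilde f'\to\tilde B\tilde h/(A\tilde f)$ at the boundary, and so

$$(KY-S)_{\tilde X}=-c\,(D+\delta\,thf')_{\tilde X},\qquad c=\Big(\frac{w\tilde h}{|A|f}\Big)_{\tilde X}\ge0.\tag{8}$$

Both sides vanish if $X=\tilde X$. Integrating the second of Eqs. (7) by parts and inserting Eq. (8) yields

$$\delta\left[\int_{-\infty}^{\tilde X}twh\tilde h\,dx+c\,(thf')_{\tilde X}\right]=-c\,D(\tilde X)-\int_{-\infty}^{\tilde X}YK'\,dx.\tag{9}$$

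The bracket is positive. The right side is nonpositive, by Eq. (6) and $Y\ge0$. Thus $\delta\le0$.

### Choice of the reference well

In each case take $\tilde V=0$ and scale $R$ to match $\Delta_1$. The function $Z=u_0\tilde u_0z$ vanishes at $-\infty$ and obeys

$$Z'=t\,(V-E_0+\tilde E_0)\,u_0\tilde u_0.\tag{10}$$

For (a), use a hard wall, so that $\tilde E_i=j_{\lambda_i}^2/R^2$. The parenthesis in Eq. (10) is nondecreasing, so $Z$ can only fall and then rise. It therefore has the required sign pattern, and Eq. (1) follows for any three orders.

For (b), use the boundary condition $\tilde u'=0$. Then $\tilde u_0$ is constant and $\tilde\Delta_l=j_l'^2/R^2$. The hypothesis says that $z\le0$, which gives Eq. (2).

For (c), use $\tilde u'/\tilde u=\Lambda_0(y_0)$. Then $\tilde E_l=-y_l/R^2$, with $R^2=(y_0-y_1)/\Delta_1$, and $\tilde u_0=I_0(\sqrt{y_0}\,r/R)$ is nondecreasing. Suppose $U\le y_0/R^2$. For $r<r_0$, Eq. (10) gives $z\le0$. For $r>r_0$, $u_0$ is positive, convex in $x$, and vanishes at the outer end, so $u_0'\le0$ and again $z\le0$. Hence $\rho\le(y_0-y_2)/(y_0-y_1)$, which is the contrapositive of Eq. (4).

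### Optimality

The flat hard-walled disc attains Eq. (1).

For (b) and (c), surround the reference disc by a square trench of width $\epsilon$, followed by a hard wall. Choose the depth so that $\tilde u_0$, continued across the trench, has its first zero at the wall. Then $E_0=\tilde E_0$ and $U=y_0/R^2$ exactly. For $y_0=0$ the density is nonincreasing.

As $\epsilon\to0$ at fixed $l$ and bounded energy, the solution vanishing at the wall becomes a quarter cosine wave across the trench. Normalize it and $u_0$ to one at $R$. By Eq. (5) their Wronskian at $R$ is $O(\epsilon)$, so the Robin condition holds up to $O(\epsilon)$. Since $\Lambda_l$ is strictly increasing, $E_l\to\tilde E_l$. The bound (2) and every point of the curve (4) are therefore limits of admissible potentials.

For large $y$, $\Lambda_l=\sqrt y-\tfrac12+(4l^2-1)/(8\sqrt y)+O(1/y)$, so $y_0-y_l\to l^2$. The curve (4) thus covers the whole range from $\rho=\rho_N$, $U=0$, to the rigid rotor, $\rho=4$, $U/\Delta_1=\infty$.

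## III. Low-energy excitations and infrared fine structure

The far-infrared lines $l=0\to1$ and $1\to2$ of Si:O$_i$ lie at 29.3 and 37.8 cm$^{-1}$ [2,6]. The $l$-conserving $\nu_3$ lines from $l=0,1,2$ lie at 1136.4, 1128.3 and 1121.9 cm$^{-1}$ [2,3]. Their differences give the rotational spacings in the $\nu_3$-excited state, which has its own effective potential. The Ge:O$_i$ levels come from phonon spectroscopy [4,13].

| Center | $\Delta_1$ | $\Delta_2$ | $\rho$ | Consequence |
|---|---|---|---|---|
| Si:O$_i$ | 29.3 cm$^{-1}$ | 67.1 cm$^{-1}$ | 2.29 | no barrier required |
| Si:O$_i$, $\nu_3$ excited | 21.2 cm$^{-1}$ | 52.6 cm$^{-1}$ | 2.48 | barrier |
| Ge:O$_i$ | 0.18 meV | 0.67 meV | 3.7 | barrier and ring |

**Germanium.** The ring follows from (b), and it would still follow with errors of 0.04 meV in both levels. For the barrier height take $y_0=9$. Equation (3) gives

$$\Lambda_0(9)=2.4300,$$
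$$\Lambda_1(7.23)=2.4294,\qquad\Lambda_1(7.24)=2.4310,$$
$$\Lambda_2(2.72)=2.4298,\qquad\Lambda_2(2.73)=2.4313.$$

These values bracket $y_1$ and $y_2$, so $\rho>3.57$ implies $U>5.08\,\Delta_1$. Allowing for rounding of the data, $\rho\ge0.665/0.185>3.59$, and hence $U>0.88$ meV. In every axially symmetric potential that reproduces them, all three levels lie below the top of the barrier. The actual barrier may be far higher than this bound.

The sixfold hindering can also be controlled. Add a term $W(r,\phi)$ with period $\pi/3$ and zero angular mean. Assume that at every $r$, $|W|\le W_0$ and the angular mean of $W^2$ is at most $\sigma^2$. Its harmonic content, left undetermined in Ref. [1], is otherwise free.

Let $\varepsilon_l$ be the lowest level with angular momentum $l$ modulo 6, and set $\varepsilon_0=0$. The eigenfunctions of $V$ alone, used as trial states, give $\varepsilon_l\le E_l$. Split the eigenfunction belonging to $\varepsilon_1$ into its $l=1$ part $\psi$ and a remainder $\chi$, which contains only $|l|\ge5$. Since $E_5\ge E_3\ge\varepsilon_3$,

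$$0\ge(E_1-\varepsilon_1)\|\psi\|^2-2\sigma\|\psi\|\|\chi\|+(\varepsilon_3-W_0-\varepsilon_1)\|\chi\|^2 .$$

When the last coefficient is positive, this requires

$$E_1\le\varepsilon_1+\frac{\sigma^2}{\varepsilon_3-W_0-\varepsilon_1}.$$

The hindering amplitude of Ref. [1] corresponds to $W_0=0.3$ meV and $\sigma^2=0.045$ meV$^2$. With $\varepsilon_1\le0.185$ meV and $\varepsilon_3>1.3$ meV [4], one finds $E_1<0.241$ meV. As $E_0\ge0$, the angular average $V$ has $\rho\ge E_2/E_1>0.665/0.241>\rho_N$. It must therefore still have $U>0$ and a ring in its ground-state density.

**Silicon.** With $\nu_3$ excited, $\Delta_2-\rho_D\Delta_1=3.54$ cm$^{-1}$, so every barrier-free potential is excluded. The excess stays positive under errors of 0.5 cm$^{-1}$ in each of the five lines.

The excess also bounds the largest outward drop of the potential, $b=\sup_{r<s}[V(r)-V(s)]$. The potential $\inf_{s\ge r}V(s)$ is nondecreasing and lies between $V-b$ and $V$, so its levels lie between $E_l-b$ and $E_l$. Applying Eq. (1) to it gives

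$$b\ge\Delta_2/\rho_D-\Delta_1\approx1.5\ \text{cm}^{-1}.$$

This last estimate is not claimed to be sharp.

Lattice drag may make the radial mass larger than the angular one. A constant mass ratio $n^2$ changes the orders to $\lambda=nl$, which (a) covers. Even for $n^2=2.25$ the threshold is only 2.424, still below 2.48.

In the $\nu_3$ ground state the two lowest lines cannot establish a barrier. A harmonic well cut off by a hard wall takes every ratio between 2 and $\rho_D$ as the wall moves inward, including 2.29. I have not settled whether the lines at 43.3 and 49.0 cm$^{-1}$ decide this case.

The levels computed in Table I of Ref. [6] provide an independent check. The adiabatic potential of that work gives $\rho=2.39$, between the two thresholds, and it has a barrier but a density peaked at the BC. The fixed-lattice potential FLP-1 gives $\rho=3.14$, and its density peaks off the axis, as (b) requires.

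## IV. Concluding remarks

Within the adiabatic one-particle description, the ring in Ge:O$_i$ and the barrier in $\nu_3$-excited Si:O$_i$ follow from measured level spacings, whatever the form of the radial potential. Both agree with earlier fits, but no longer depend on them. The criteria concern the effective potential, which includes the vibrational energy of the fast modes. They are one-sided, since a small $\rho$ does not exclude a barrier.

The inequalities apply to other central potentials as well. In $d$ dimensions, (a) holds with $\lambda=l+d/2-1$. For $d=5$ it shows that the critical-point ratio $R_{4/2}=2.199$ of Ref. [11] is the exact maximum over all $\gamma$-independent nuclear potentials that increase with deformation.
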